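\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Db}{D^b_c}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pH}{{}^pH}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cu}{c_u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}

\title[Uniform stratified vanishing via simple perverse sheaves]
{Uniform stratified vanishing on \(\Gm^d\)\\ via simple perverse sheaves}
\author{Claude}
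\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform stratified generic vanishing theorem of
Bah and Shuddhodan on \(\Gm^d\).  The bound for the cohomology jump loci comes
from the behaviour of a simple perverse sheaf under a coordinate projection,
and it is linear in Sawin's complexity.  The bound for the locus where
forgetting supports is not an isomorphism then follows formally, by taking a top
exterior power under convolution.  The argument needs neither nearby cycles nor
Mellin transforms.

We also recover the uniform count of ramified characters and the
equidistribution theorem over finite fields of varying characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite field \(k=\mathbb F_q\), an algebraic closure \(\bar k\), and a
prime \(\ell\) invertible in \(k\).  Let \(k_n\subset\bar k\) be the field with
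\(q^n\) elements, and let \(T\) be the torus \(\Gm^d\) over \(\bar k\).

Every character \(\chi\) of \(T(k_n)=(k_n^\times)^d\) gives a Kummer sheaf
\(\cL_\chi\) on \(T\), and we abbreviate \(K\otimes\cL_\chi\) to \(K_\chi\).
If a perverse sheaf \(M\) on \(T\) comes from \(M_0\) over \(k\), with trace
function \(t_{M_0}\), then the trace of Frobenius on \(R\Gamma_c(T,M_\chi)\) is
\[
 S(M_0;k_n,\chi)=\sum_{x\in T(k_n)}t_{M_0}(x;k_n)\chi(x).
\]
To study these sums one needs to know that, for most \(\chi\), the cohomology
sits in degree zero and does not depend on the choice of supports.  The
following is known.

\begin{enumerate}[(a)]
\item Gabber and Loeser \cite{GL96} established generic vanishing on tori.
They also introduced the coherent Mellin transform and the tannakian category of
perverse sheaves under convolution.

\item Katz \cite{Kat12} obtained equidistribution of the sums for \(d=1\).
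Forey, Fres\'an and Kowalski \cite{FFK} proved stratified vanishing and
equidistribution theorems on connected commutative groups, which Zurbuchen
\cite{Zur26} refined.  For tori of higher dimension their constants depend on
the sheaf.  Bounds depending only on its complexity were proposed in
\cite[Rem.~2.4]{FFK}.

\item Bah and Shuddhodan \cite{BS26} proved such bounds on \(\Gm^d\) and
deduced equidistribution in varying characteristic.  Their proof counts the
eigenvalues of inertia on nearby cycles along the boundary of
\(\Gm\times\Gm^{d-1}\) in \(\mathbb P^1\times\Gm^{d-1}\).
\end{enumerate}

This article proves the results in (c) again, with no analysis of the boundary.

\subsection{Statements}

The four statements carry the same numbers as in \cite{BS26}.  The constants
\(a_d,b_d,b'_d\) depend on \(d\) alone, and in particular not on \(k\) or
\(\ell\).

\subsubsection{Uniform stratified generic vanishing}

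Let \(\widehat T\) be the group of continuous \(\Ql^\times\)-valued characters
of the tame fundamental group of \(T\).  It contains the character group
\(\widehat{T(k_n)}\) of \(T(k_n)\).  For \(Z\subseteq\widehat T\), the
intersection \(Z\cap\widehat{T(k_n)}\) is written \(Z(k_n)\).  For
\(K\in\Db(T,\Ql)\), let \(\cu(K)\) be its complexity (\S\ref{sec:complexity}),
and let \(\Delta(K)\) be the set of \(\chi\in\widehat T\) for which the
forget-supports morphism
\[
 \varphi_{K,\chi}\colon R\Gamma_c(T,K_\chi)\longrightarrow R\Gamma(T,K_\chi)
\]
fails to be an isomorphism.

\begin{thm}[counting \(\Delta(K)\)]\label{thm:delta}
For each \(d\ge1\) there is a constant \(b_d\) such that, whenever
\(K\in\Db(T,\Ql)\) has \(\cu(K)\le C\) and \(n\ge1\),
\[
 |\Delta(K)(k_n)|\le (C+2)^{b_dC}\,q^{n(d-1)}.
\]
\end{thm}

Write \(h^i_c(K)\) and \(h^i(K)\) for the dimensions of \(\HH^i_c(T,K)\) and
\(\HH^i(T,K)\).  For a perverse sheaf \(A\), let \(\cV_{d,i}(A)\) be the set of
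\(\chi\in\widehat T\) for which at least one of the numbers
\(h^{\pm i}_c(A_\chi)\), \(h^{\pm i}(A_\chi)\) is nonzero.

\begin{thm}[stratified vanishing]\label{thm:stratified}
For each \(d\ge1\) there is a constant \(a_d\) such that, whenever \(A\) is
perverse on \(T\), \(0\le i\le d\) and \(n\ge1\),
\[
 |\cV_{d,i}(A)(k_n)|
 \le\sum_{\chi\in\widehat{T(k_n)}}\bigl(h^i_c(A_\chi)+h^{-i}(A_\chi)\bigr)
 \le a_d\,\cu(A)\,q^{n(d-i)}.
\]
\end{thm}

In \cite{BS26} both theorems are stated with unspecified nondecreasing functions
of the complexity, and the characters are counted without multiplicity.  As
there, \(K\) and \(A\) need not be defined over a finite field.

\subsubsection{Equidistribution}

We use the tannakian language of \cite[Ch.~3]{FFK}.  Call a perverse sheaf
\(M_0\) on \(\Gm^d/k\) \emph{admissible} if it is semisimple over \(k\) and its
base change \(M\) to \(\bar k\) has no nonzero subobject or quotient of Euler
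characteristic zero.  These are the arithmetically semisimple objects of the
category \(\operatorname{Perv}^{\mathrm{ari}}_{\mathrm{int}}(\Gm^d/k)\) of
\cite{BS26}.  A character \(\chi\notin\Delta(M)\) is \emph{unramified} if
\(N\mapsto\HH^0(T,N_\chi)\) is a fibre functor on the tannakian category
\(\langle M\rangle\) generated by \(M\).  Let \(X(M_0)\) be the set of such
characters.

\begin{thm}[counting ramified characters]\label{thm:unramified}
For each \(d\ge1\) there is a constant \(b'_d\) such that, whenever \(M_0\) is
admissible, \(\cu(M)\le C\) and \(n\ge1\),
\[
 |\widehat{T(k_n)}\setminus X(M_0)|\le (C+2)^{b'_dC}\,q^{n(d-1)}.
\]
\end{thm}

Now fix \(\ell\) and identify \(\Ql\) with \(\mathbb C\).  Let
\(G\subseteq\operatorname{GL}_r\) be reductive.  Denote by \(K_G^\sharp\) the
space of conjugacy classes of a maximal compact subgroup of \(G(\mathbb C)\),
equipped with the image of the Haar probability measure.

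\begin{cor}\label{cor:equidistribution}
Let \(q_j\to\infty\) be prime powers prime to \(\ell\).  Let \(M_{j,0}\) be
admissible and pure of weight zero on \(\Gm^d/\mathbb F_{q_j}\), of tannakian
dimension \(r\), with \(\sup_j\cu(M_j)<\infty\).  Suppose that the arithmetic
and geometric tannakian groups of each \(M_{j,0}\) coincide, and are identified
with \(G\) by a conjugation in \(\operatorname{GL}_r\).  Then the unitary
Frobenius classes \(\Theta_{M_{j,0}}(\chi)\), for
\(\chi\in X(M_{j,0})(\mathbb F_{q_j})\), equidistribute in \(K_G^\sharp\) as
\(j\to\infty\).
\end{cor}

\subsection{Outline of the proofs}

Figure~\ref{fig:leitfaden} gives the logical order.  We prove
Theorem~\ref{thm:stratified} first and deduce Theorem~\ref{thm:delta} from it.

\begin{figure}[ht]
\centering
\begin{tikzcd}
\text{Lemma \ref{lem:dichotomy}}\arrow[r]\arrow[d]
&\text{Theorem \ref{thm:stratified}}\arrow[r]
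&\text{Theorem \ref{thm:delta}}\arrow[d]
&\text{Lemma \ref{lem:determinant}}\arrow[l]\\
\text{Lemmas \ref{lem:propagation}, \ref{lem:cone}}\arrow[rr]
&&\text{Theorem \ref{thm:unramified}}\arrow[r]
&\text{Corollary \ref{cor:equidistribution}}
\end{tikzcd}
\caption{Leitfaden.  The corollary also uses Theorem~\ref{thm:stratified}
directly.}
\label{fig:leitfaden}
\end{figure}

Like Bah and Shuddhodan, we twist by a character \(\lambda\) of the first
coordinate, push forward along \(\pi\colon\Gm^d\to\Gm^{d-1}\), and induct on
\(d\) while tracking the complexity.  Their central estimate
\cite[Lem.~3.4]{BS26} bounds the number of \(\lambda\) for which
\(\pi_!A_\lambda\to\pi_*A_\lambda\) is not invertible.  For
Theorem~\ref{thm:stratified}, however, it only matters whether
\(\pi_!A_\lambda\) is perverse.  When \(A\) is simple, this can fail only if
\(A_\lambda\) is a pullback from \(\Gm^{d-1}\), and then the other twists have
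direct image zero.  This alternative (Lemma~\ref{lem:dichotomy}) comes from
\cite[4.2.6]{BBDG}.  It has been used before to prove Gabber and Loeser's
theorem that the Mellin transform is \(t\)-exact, see \cite[Th.~3.4.1]{GL96}
and the proof of \cite[Th.~3.2]{LMW18}.

Theorem~\ref{thm:stratified} implies that, for any complex and most \(\chi\),
the two cohomologies have the same \emph{dimensions}.  We upgrade this to an
isomorphism as follows.  Let \(W\) be the top exterior power of \(A\) under
convolution.  There is a natural morphism from \(W*W^\vee\) to the unit object,
whose dual is visibly nonzero on cohomology.  The rank of a morphism can be read
from the dimensions for its source, target and cone, so the morphism itself is
nonzero on cohomology for most \(\chi\).  This forces \(\varphi_{A,\chi}\) to be
injective.  The use of a top exterior power is modelled on the criterion of
Deligne and Milne \cite[Prop.~1.20]{DM82}, which reduces rigidity of a tensor
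category to its one-dimensional objects.  No earlier generic vanishing theorem,
and no tannakian theorem, is used for Theorems~\ref{thm:delta}
and~\ref{thm:stratified}.

For Theorem~\ref{thm:unramified} we show, as in \cite[Lem.~5.1]{BS26}, that
characters outside \(\Delta(M\oplus M^\vee)\) are unramified.  The main step is
a pointwise variant of \cite[Prop.~3.9.2]{GL96}.  We obtain it from propagation
of vanishing in degrees \(0\) and \(1\).  Such propagation is known
\cite{LMW18,Zur26}, and Zurbuchen also uses it to construct fibre functors.
Here it follows in a few lines from Lemma~\ref{lem:dichotomy}.  The corollary is
then the Weyl criterion argument of \cite[Th.~4.19]{FFK} and \cite[\S5]{BS26}.

\S\ref{sec:preliminaries} lists the results we quote, and \S\ref{sec:lemmas}
proves the two main lemmas.  Theorems~\ref{thm:delta} and~\ref{thm:stratified}
are proved in \S\ref{sec:counting}, and the applications in
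\S\ref{sec:applications}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Sheaf-theoretic conventions}

Varieties are separated and of finite type over \(\bar k\), coefficients are in
\(\Ql\), functors are derived, and Tate twists are omitted.  The
\emph{constituents} of a complex are the Jordan--H\"older factors of all its
perverse cohomology sheaves, counted with multiplicity.  Let \(f\) be a morphism
of varieties.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P:artin} \emph{Amplitude} \cite[4.1.1, 4.1.2, 4.2.4]{BBDG}.  If
\(f\) is affine with fibres of dimension at most \(e\) and \(P\) is perverse,
then \(f_!P\in{}^pD^{[0,e]}\) and \(f_*P\in{}^pD^{[-e,0]}\).  In particular, on
an affine variety \(R\Gamma_c\) is left \(t\)-exact and \(R\Gamma\) is right
\(t\)-exact.

\item\label{P:simple} \emph{Smooth pullback} \cite[4.2.5, 4.2.6.2]{BBDG}.  If
\(f\) is smooth of relative dimension \(e\) with nonempty connected geometric
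fibres, then \(f^*[e]=f^![-e]\) sends simple perverse sheaves to simple perverse
sheaves.

\item\label{P:laumon} \emph{Euler characteristics} \cite{Lau81}.  The complexes
\(f_!K\) and \(f_*K\) have the same class in the Grothendieck group.  In
particular, the Euler characteristics with and without compact supports agree.

\item\label{P:forget} \emph{Forgetting supports}.  Write \(f=\bar f\circ j\),
with \(j\) an open immersion and \(\bar f\) proper.  The morphism
\(f_!K\to f_*K\) is obtained by applying \(\bar f_*\) to the unique morphism
\(j_!K\to j_*K\) extending \(\mathrm{id}_K\).  It is a morphism of triangulated
functors.  This uniqueness gives its usual compatibilities with composition,
with the K\"unneth isomorphisms, and with twisting by a lisse sheaf on the
target.  We need these compatibilities only in \S\ref{sec:applications}.
\end{enumerate}

\subsection{Kummer sheaves}

We allow \(d=0\), in which case \(T\) is a point.  For \(d\ge1\), let
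\(\pi\colon\Gm^d\to\Gm^{d-1}\) forget the first coordinate.  A character of
\(\Gm^d(k_n)\) is a pair \((\lambda,\eta)\) of characters of \(\Gm(k_n)\) and
\(\Gm^{d-1}(k_n)\), and \(\cL_{(\lambda,\eta)}=\cL_\lambda\boxtimes\cL_\eta\).
We write \(K_\lambda\) for \(K_{(\lambda,1)}\).  Recall that
\(R\Gamma_c(\Gm,\cL_\lambda)\) is zero for \(\lambda\ne1\) and is
\(\Ql[-1]\oplus\Ql[-2]\) for \(\lambda=1\).  By the K\"unneth formula, for
\(B\in\Db(\Gm^{d-1})\),
\begin{equation}\label{eq:kummer}
 \pi_!\bigl((\pi^*B[1])_\lambda\bigr)\simeq
 \begin{cases}B\oplus B[-1]&\text{if }\lambda=1,\\
 0&\text{if }\lambda\ne1.\end{cases}
\end{equation}

\subsection{Convolution}

Let \(\mu\colon T\times T\to T\) be the group law and \(D\) Verdier duality.
Put
\[
 A*B=\mu_!(A\boxtimes B),\qquad A^\vee=\inv^*DA.
\]
The product \(*\) makes \(\Db(T)\) a symmetric monoidal category.  Its unit is
the skyscraper sheaf \(\delta\) at \(1\).  The functor \(A\mapsto A^\vee\) is a
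contravariant triangulated involution which preserves perversity and fixes
\(\delta\).

\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{V:kunneth} \emph{K\"unneth formula}.  Since
\(\mu^*\cL_\chi=\cL_\chi\boxtimes\cL_\chi\), twisting by \(\chi\) is symmetric
monoidal.  Hence \(\omega_\chi(A)=\bigoplus_i\HH^i_c(T,A_\chi)\) is a symmetric
monoidal functor to graded vector spaces, with the Koszul sign rule.

\item\label{V:dual} \emph{Duality}.  One has
\((A^\vee)_\chi\simeq(A_\chi)^\vee\), and therefore
\(h^{-i}(A_\chi)=h^i_c((A^\vee)_\chi)\).

\item\label{V:hom} \emph{Morphisms to the unit}.  The stalk of \(A*B\) at \(1\)
is \(R\Gamma_c(T,A\otimes\inv^*B)\).  Verdier duality thus gives a natural
bijection \(\Hom(A*B,\delta)\simeq\Hom(A,B^\vee)\).

\item\label{V:wedge} \emph{Exterior powers}.  Idempotents split in any
triangulated category with a bounded \(t\)-structure \cite{LC07}.  So the
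projector \(\frac1{r!}\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\sigma\)
cuts out a direct summand \(\bigwedge^rA\) of \(A^{*r}\).  If
\(\omega_\chi(A)\) is a vector space \(V\) in degree zero, then by
\ref{V:kunneth} the functor \(\omega_\chi\) takes the projection
\(A^{*r}\to\bigwedge^rA\) to the projection \(V^{\otimes r}\to\bigwedge^rV\).
\end{enumerate}

\subsection{Complexity}\label{sec:complexity}

Let \(u\) be the composite of \(T\subset(\mathbb P^1)^d\) with the Segre
embedding.  The complexity \(\cu(K)\) is the largest total Betti number of the
restriction of \(u_!K\) to a generic linear subspace, over all dimensions of the
subspace \cite[Defs.~3.2, 6.3]{SFFK23}.  From now on, constants implied by
\(\ll\) and \(O(\cdot)\) depend only on \(d\), unless we say otherwise.

\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C:basic} \emph{Basic properties} \cite[Props.~3.4, 6.14]{SFFK23}.
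The complexity is a positive integer for \(K\ne0\).  It is invariant under
shifts, subadditive in distinguished triangles, and does not increase on passing
to a direct summand.  One has \(\sum_ih^i_c(K)\le\cu(K)\).

\item\label{C:operations} \emph{Operations} \cite[Th.~6.8]{SFFK23}.  The
complexities of \(K^\vee\), of \(K_\chi\), of \(\pi_!K\) and of the stalk of
\(K\) at \(1\) are all \(\ll\cu(K)\).  Moreover \(\cu(K*K')\ll\cu(K)\cu(K')\).

\item\label{C:JH} \emph{Constituents} \cite[Th.~6.15]{SFFK23}.  One has
\(\sum_P\cu(P)\ll\cu(K)\), where \(P\) runs over the constituents of \(K\).
\end{enumerate}

The cited theorems also involve the complexities of the embeddings and
morphisms concerned.  These are given by fixed equations over \(\mathbb Z\), so
their complexities are \(O(1)\) by \cite[Prop.~6.21]{SFFK23}.  The bound for
\(K_\chi\) combines the pullback and tensor product estimates with the bound
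\(\cu(\cL_\lambda)\le2\) on \(\Gm\) \cite[Th.~7.3]{SFFK23}.

\subsection{The tannakian formalism}

The following facts are used only in \S\ref{sec:applications}.  Let \(M_0\) be
admissible and put \(L=M\oplus M^\vee\).

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T:category} \emph{The category}
\cite[\S3.7]{GL96}, \cite[Th.~3.16]{FFK}.  The tannakian category
\(\langle M\rangle\) is a full subcategory of the perverse sheaves on \(T\).
Its unit is \(\delta\), and its tensor product of \(A\) and \(B\) is a
subquotient of \(\pH^0(A*B)\).

\item\label{T:criterion} \emph{Unramified characters} \cite[Lem.~3.28]{FFK}.
Let \(\mu_m\colon T^m\to T\) be the product map, and let \(C_m\) be the cone of
\(\mu_{m!}L^{\boxtimes m}\to\mu_{m*}L^{\boxtimes m}\).  A character
\(\chi\in\widehat{T(k_n)}\setminus\Delta(M)\) is unramified if both
\(R\Gamma_c\) and \(R\Gamma\) vanish on \(\pH^j(C_m)_\chi\) for all \(m\ge2\)
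and all \(j\).\footnote{The definition in \cite[\S3.4]{FFK} has a union where
an intersection is meant, as noted in \cite[\S2.6]{BS26}.}

\item\label{T:frobenius} \emph{Frobenius classes}
\cite[Ths.~3.30, 3.33, Lem.~3.35]{FFK}.  Suppose that \(M_0\) is pure of weight
zero.  A representation \(\rho\) of its arithmetic tannakian group corresponds
to a perverse sheaf \(N_0\), pure of weight zero.  The base change
\(N\in\langle M\rangle\) corresponds to the restriction of \(\rho\) to the
geometric group.  For \(\chi\in X(M_0)(k)\), one has
\(\Tr\rho(\Theta_{M_0}(\chi))=S(N_0;k,\chi)\).
\end{enumerate}

\section{Coordinate projections and exterior powers}\label{sec:lemmas}

\subsection{Direct images of a simple perverse sheaf}

\begin{lem}\label{lem:dichotomy}
Let \(d\ge1\) and let \(P\) be a simple perverse sheaf on \(\Gm^d\).  Then
either \(\pi_!P\) and \(\pi_*P\) are both perverse, or \(P\simeq\pi^*B[1]\) for
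a perverse sheaf \(B\) on \(\Gm^{d-1}\).
\end{lem}

\begin{proof}
By \ref{P:artin}, \(\pi_!P\) lies in \({}^pD^{[0,1]}\).  If it is not perverse,
choose a simple quotient \(B\) of \(\pH^1(\pi_!P)\).  The resulting nonzero
morphism \(\pi_!P\to B[-1]\) is adjoint to a nonzero morphism
\(P\to\pi^!B[-1]=\pi^*B[1]\).  The target is simple by \ref{P:simple}, so this
is an isomorphism.  If \(\pi_*P\) is not perverse, apply the same argument to
\(DP\) and dualize.
\end{proof}

This is the only lemma needed for Theorem~\ref{thm:stratified}.

\subsection{From equal dimensions to an isomorphism}

Say that \(\chi\) is \emph{balanced} for a complex \(K\) if
\(h^i_c(K_\chi)=h^i(K_\chi)\) for every \(i\).  By \ref{V:dual}, this implies
\(\dim\omega_\chi(K)=\dim\omega_\chi(K^\vee)\).  If \(K\) is perverse, then by
\ref{P:artin} it also implies that both cohomologies sit in degree zero.

\begin{lem}\label{lem:pairing}
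Let \(e\colon A*B\to\delta\) be a morphism in \(\Db(T)\).  If
\(a\in\omega_\chi(A)\) is killed by \(\varphi_{A,\chi}\), then
\(\omega_\chi(e)(a\otimes b)=0\) for all \(b\in\omega_\chi(B)\).
\end{lem}

\begin{proof}
After twisting we may assume \(\chi=1\).  Put \(B'=\inv^*B\).  Since \(\delta\)
is supported at \(1\), the morphism \(e\) factors through the restriction of
\(A*B\) to that point.  By proper base change, \(\omega_1(e)\) therefore factors
through restriction to the antidiagonal \(\mu^{-1}(1)\simeq T\), which is the
map
\[
 \HH^\bullet_c(T\times T,A\boxtimes B)\longrightarrow\HH^\bullet_c(T,A\otimes B'),
 \qquad a\otimes b\longmapsto a\cup\inv^*b.
\]
This cup product depends only on the image of \(a\) in \(\HH^\bullet(T,A)\).
Indeed, if \(j\) is a compactification of \(T\), the product
\(j_!A\otimes j_!B'\to j_!(A\otimes B')\) factors through
\(j_*A\otimes j_!B'\simeq j_!(A\otimes B')\).
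\end{proof}

The next lemma is the standard construction of the internal endomorphisms of
\(W\) from a duality, as in \cite{BD13}.

\begin{lem}\label{lem:unit}
Let \(W\in\Db(T)\) and \(E=(W*W^\vee)^\vee\).  There is a morphism
\(s\colon\delta\to E\) such that \(\omega_\chi(s)\ne0\) for every \(\chi\) with
\(\omega_\chi(W)\ne0\).
\end{lem}

\begin{proof}
Applying \ref{V:hom} twice gives bijections, natural in \(K\),
\[
 \Hom(K,E)\simeq\Hom(K*W*W^\vee,\delta)\simeq\Hom(K*W,W).
\]
Let \(s\colon\delta\to E\) correspond to \(\mathrm{id}_W\), and let
\(\alpha\colon E*W\to W\) correspond to \(\mathrm{id}_E\).  By naturality,
\(\alpha\circ(s*\mathrm{id}_W)=\mathrm{id}_W\).  If \(\omega_\chi(s)=0\), then
\ref{V:kunneth} shows that the identity of \(\omega_\chi(W)\) is zero.
\end{proof}

Given a perverse sheaf \(A\) and \(r\ge1\), apply Lemma~\ref{lem:unit} to
\(W_r=\bigwedge^rA\) and complete the morphism to a distinguished triangle
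\begin{equation}\label{eq:triangle}
 \delta\xrightarrow{\ s\ }E_r\longrightarrow E'_r\xrightarrow{+1},
 \qquad E_r=(W_r*W_r^\vee)^\vee.
\end{equation}
No character enters this construction.

\begin{lem}\label{lem:determinant}
Let \(A\) be perverse, let \(\chi\) be balanced for \(A\), and put
\(r=h^0_c(A_\chi)\).  If \(r\ge1\), assume that \(\chi\) is also balanced for
\(E_r\) and \(E'_r\).  Then \(\chi\notin\Delta(A)\).
\end{lem}

\begin{proof}
Write \(\omega=\omega_\chi\) and \(V=\omega(A)\).  The source and target of
\(\varphi_{A,\chi}\) are vector spaces of dimension \(r\) in degree zero.  So we
may assume \(r\ge1\), and it is enough to prove injectivity.

By \ref{V:wedge}, \(\omega(W_r)=\bigwedge^rV\) is a line.  Hence \(\omega(s)\)
has rank one.  The long exact sequences of \eqref{eq:triangle} and of its dual
give
\begin{align*}
 2\rk\omega(s)&=1+\dim\omega(E_r)-\dim\omega(E'_r),\\
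 2\rk\omega(s^\vee)&=1+\dim\omega(E_r^\vee)-\dim\omega(E_r^{\prime\vee}).
\end{align*}
The right-hand sides agree because \(\chi\) is balanced for \(E_r\) and
\(E'_r\).  Thus \(s^\vee\colon W_r*W_r^\vee\to\delta\) induces a nonzero
pairing, and there is \(w\in\omega(W_r^\vee)\) which pairs nontrivially with
every nonzero element of the line \(\bigwedge^rV\).  Consider the composite
\[
 e\colon A*\bigl(A^{*(r-1)}*W_r^\vee\bigr)\longrightarrow W_r*W_r^\vee
 \xrightarrow{\ s^\vee\ }\delta.
\]
Any nonzero \(v_1\in V\) extends to a basis \(v_1,\dots,v_r\), and then
\[
 \omega(e)\bigl(v_1\otimes(v_2\otimes\dots\otimes v_r\otimes w)\bigr)
 =\omega(s^\vee)\bigl((v_1\wedge\dots\wedge v_r)\otimes w\bigr)\ne0.
\]
Lemma~\ref{lem:pairing} gives \(\varphi_{A,\chi}(v_1)\ne0\).
\end{proof}

\section{Proofs of Theorems~\ref{thm:delta} and~\ref{thm:stratified}}
\label{sec:counting}

Fix \(n\ge1\) and put \(Q=q^n\).

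\begin{proof}[Proof of Theorem~\ref{thm:stratified}]
For a complex \(K\) on \(\Gm^d\), let \(\Sigma_i(K)\) be the sum of
\(h^i_c(K_\chi)\) over the characters \(\chi\) of \(\Gm^d(k_n)\).  We show by
induction on \(d\ge0\) that every perverse sheaf \(A\) satisfies
\begin{equation}\label{eq:main}
 \Sigma_i(A)\ll\cu(A)\,Q^{d-i}\qquad(i\in\mathbb Z).
\end{equation}
For \(d=0\), \(A\) is a vector space in degree zero and this is clear.  Let
\(d\ge1\).  Since \(\Sigma_i\) is subadditive in short exact sequences,
\ref{C:JH} allows us to assume that \(A\) is simple.  Then every \(A_\lambda\)
is simple.  The projection formula and \ref{C:operations} give
\[
 \Sigma_i(A)=\sum_{\lambda\in\widehat{\Gm(k_n)}}\Sigma_i(\pi_!A_\lambda),
 \qquad \cu(\pi_!A_\lambda)\ll\cu(A).
\]

If all the \(\pi_!A_\lambda\) in this sum are perverse, then each of its \(Q-1\)
terms is \(\ll\cu(A)Q^{d-1-i}\) by induction, and \eqref{eq:main} follows.

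Otherwise Lemma~\ref{lem:dichotomy} gives \(A_{\lambda_0}\simeq\pi^*B[1]\) for
some \(\lambda_0\) and some perverse \(B\).  By \eqref{eq:kummer}, the terms
with \(\lambda\ne\lambda_0\) vanish and
\(\pi_!A_{\lambda_0}\simeq B\oplus B[-1]\).  In particular \(\cu(B)\ll\cu(A)\),
and by induction
\[
 \Sigma_i(A)=\Sigma_i(B)+\Sigma_{i-1}(B)
 \ll\cu(A)\bigl(Q^{d-1-i}+Q^{d-i}\bigr).
\]
This proves \eqref{eq:main}.

By \ref{V:dual}, the sum in the theorem equals
\(\Sigma_i(A)+\Sigma_i(A^\vee)\), so the second inequality follows from
\eqref{eq:main} and \ref{C:operations}.  The first holds because
\(h^{-i}_c(A_\chi)=h^i(A_\chi)=0\) for \(i>0\), by \ref{P:artin}.
\end{proof}

\begin{cor}\label{cor:balanced}
For \(K\in\Db(T)\), all but \(O(\cu(K)Q^{d-1})\) characters of \(T(k_n)\) are
balanced for \(K\).
\end{cor}

\begin{proof}
Discard the sets \(\cV_{d,i}(P)(k_n)\) for \(1\le i\le d\) and all constituents
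\(P\) of \(K\).  By Theorem~\ref{thm:stratified} and \ref{C:JH}, this removes
\(O(\cu(K)Q^{d-1})\) characters.  For any remaining \(\chi\), both cohomologies
of every \(\pH^j(K)_\chi\) sit in degree zero.  The perverse spectral sequences
degenerate, and \ref{P:laumon} gives
\[
 h^j_c(K_\chi)=h^0_c(\pH^j(K)_\chi)=h^0(\pH^j(K)_\chi)=h^j(K_\chi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
We may assume \(K\ne0\), so that \(C\ge1\).  By the five lemma, \(\Delta(K)\)
lies in the union of the sets \(\Delta(A)\) over the constituents \(A\) of
\(K\).  By \ref{C:basic} and \ref{C:JH} there are \(O(C)\) of these, each of
complexity \(O(C)\).

Fix one of them.  By \ref{C:basic} and \ref{C:operations} there is
\(\beta\ge1\), depending only on \(d\), such that \(h^0_c(A_\chi)\le\beta C\)
for all \(\chi\) and \(\cu(W_r)\le\cu(A^{*r})\le(\beta C)^r\) for all \(r\ge1\).
The same properties show that \(E_r\) and \(E'_r\) have complexity
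\(O((\beta C)^{2r})\).  By Lemma~\ref{lem:determinant}, every character in
\(\Delta(A)\) is unbalanced for one of the complexes \(A\), \(E_r\), \(E'_r\)
with \(1\le r\le\beta C\).  Corollary~\ref{cor:balanced} now gives
\[
 |\Delta(K)(k_n)|\ll C\Bigl(C+\sum_{1\le r\le\beta C}(\beta C)^{2r}\Bigr)Q^{d-1}.
\]
Since \(C\ge1\), this yields the stated bound for \(b_d\) large enough.
\end{proof}

\section{Proofs of Theorem~\ref{thm:unramified} and
Corollary~\ref{cor:equidistribution}}\label{sec:applications}

Call a complex on \(\Gm^d\) \emph{totally acyclic} if both \(R\Gamma_c\) and
\(R\Gamma\) vanish on each of its constituents.  They then vanish on the complex
and on its perverse cohomology sheaves.  The condition is preserved by Verdier
duality.

\begin{lem}\label{lem:propagation}
Let \(P\) be perverse on \(\Gm^d\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\HH^0_c(P)=0\) or \(\HH^0(P)=0\), then \(P\) is totally acyclic.
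\item If \(\HH^1_c(P)=0\), then \(\HH^i_c(P)=0\) for all \(i\ge1\).
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are clear for \(d=0\), and we induct on \(d\).

(i) By duality we may assume \(\HH^0_c(P)=0\).  Let \(P_1\) be a simple
subobject of \(P\), so that \(\HH^0_c(P_1)=0\) by left exactness.  Put
\(B=\pH^0(\pi_!P_1)\).  In both cases of Lemma~\ref{lem:dichotomy}, \(B\) is a
direct summand of \(\pi_!P_1\), and every constituent of \(\pi_!P_1\) or
\(\pi_*P_1\) is a constituent of \(B\).  This follows from \ref{P:laumon} in the
first case, and from \eqref{eq:kummer} and its dual in the second.  Hence
\(\HH^0_c(B)=0\), so \(B\) is totally acyclic by induction, and therefore
\(R\Gamma_c(P_1)=R\Gamma(P_1)=0\).  It follows that \(\HH^0_c(P/P_1)=0\), and we
conclude by induction on the length of \(P\).

(ii) Put \(B^j=\pH^j(\pi_!P)\).  The triangle \(B^0\to\pi_!P\to B^1[-1]\) gives
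an exact sequence
\[
 0\to\HH^1_c(B^0)\to\HH^1_c(P)\to\HH^0_c(B^1)\to\HH^2_c(B^0).
\]
Thus \(\HH^1_c(B^0)=0\), and by induction \(\HH^i_c(B^0)=0\) for all \(i\ge1\).
Then \(\HH^0_c(B^1)=0\), so \(B^1\) is totally acyclic by (i).  Hence
\(R\Gamma_c(P)\simeq R\Gamma_c(B^0)\).
\end{proof}

\begin{lem}\label{lem:cone}
Let \(f\colon Y\to T\) be a morphism from an affine variety, and let \(F\) be a
perverse sheaf on \(Y\) such that \(R\Gamma_c(Y,F)\to R\Gamma(Y,F)\) is an
isomorphism.  Then the cone of \(f_!F\to f_*F\) is totally acyclic.
\end{lem}

\begin{proof}
By \ref{P:artin}, we have \(f_!F\in{}^pD^{\ge0}\) and \(f_*F\in{}^pD^{\le0}\),
and both cohomologies of \(F\) sit in degree zero.  Let \(g\colon P\to P'\) be
the morphism induced by \(f_!F\to f_*F\) on \(\pH^0\).  It suffices to show that
\[
 {}^p\tau_{>0}f_!F,\qquad{}^p\tau_{<0}f_*F,\qquad\ker g,\qquad\coker g
\]
are totally acyclic.

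Put \(K={}^p\tau_{>0}f_!F\).  Since \(\HH^i_c(K)=0\) for \(i\le0\), the triangle
\(P\to f_!F\to K\) gives \(\HH^0_c(P)=\HH^0_c(Y,F)\) and \(\HH^1_c(P)=0\).
Lemma~\ref{lem:propagation}(ii) then gives
\(R\Gamma_c(P)\simeq R\Gamma_c(Y,F)\), so \(R\Gamma_c(K)=0\).  By left
\(t\)-exactness, the lowest nonzero perverse cohomology sheaf of \(K\) has
\(\HH^0_c=0\).  It is totally acyclic by Lemma~\ref{lem:propagation}(i).
Truncating it away and repeating, we find that \(K\) is totally acyclic.
Dually, \(\HH^0(P')=\HH^0(Y,F)\) and \({}^p\tau_{<0}f_*F\) is totally acyclic.

By \ref{P:forget}, the isomorphism \(\HH^0_c(Y,F)\to\HH^0(Y,F)\) is the map
\(\HH^0_c(P)\to\HH^0(P')\) obtained by applying \(g\) and forgetting supports,
in either order.  So \(\HH^0_c(g)\) is injective and \(\HH^0(g)\) is surjective.
As \(\HH^0_c\) is left exact and \(\HH^0\) is right exact, we get
\(\HH^0_c(\ker g)=0\) and \(\HH^0(\coker g)=0\).  Now apply
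Lemma~\ref{lem:propagation}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unramified}]
Let \(L=M\oplus M^\vee\) and \(\chi\in\widehat{T(k_n)}\setminus\Delta(L)\).  In
particular \(\chi\notin\Delta(M)\).  By the K\"unneth formula and
\ref{P:forget}, Lemma~\ref{lem:cone} applies to \(f=\mu_m\) and
\(F=(L_\chi)^{\boxtimes m}\).  It shows that \((C_m)_\chi\) is totally acyclic
for every \(m\ge2\), so \(\chi\) is unramified by \ref{T:criterion}.  Thus
\(\widehat{T(k_n)}\setminus X(M_0)\subseteq\Delta(L)(k_n)\).  Since
\(\cu(L)\ll C\), Theorem~\ref{thm:delta} gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equidistribution}]
Fix a nontrivial irreducible representation \(\rho\) of \(G\).  Implied
constants may now depend on \(d\), \(G\), \(\rho\) and \(\sup_j\cu(M_j)\).  Drop
the index \(j\), and put \(k=\mathbb F_q\) and \(X=X(M_0)(k)\).  Let \(N_0\)
correspond to \(\rho\), and write \(S(\chi)=S(N_0;k,\chi)\).  By
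Theorem~\ref{thm:unramified}, \(X\) omits only \(O(q^{d-1})\) of the \((q-1)^d\)
characters of \(T(k)\).  By \ref{T:frobenius} and the Weyl criterion, it is
enough to prove that
\begin{equation}\label{eq:weyl}
 \sum_{\chi\in X}S(\chi)\ll q^{d-1/2}.
\end{equation}

Since \(G\) is reductive, \(\rho\) is a summand of
\((\mathrm{Std}\oplus\mathrm{Std}^\vee)^{\otimes m}\) for some \(m\) independent
of \(j\).  Hence \(\cu(N)\ll1\), by \ref{T:category} and
\ref{C:basic}--\ref{C:JH}.  The stalk of \(N\) at \(1\) has cohomology in
degrees \(\le0\), and its degree zero part is dual to
\(\Hom(N,\delta)=\Hom_G(\rho,1)=0\).  This stalk therefore has weights
\(\le-1\), and its total dimension is \(O(1)\).  Orthogonality of characters
gives
\[
 \sum_{\chi\in\widehat{T(k)}}S(\chi)=(q-1)^d\,t_{N_0}(1;k)\ll q^{d-1/2}.
\]
By Deligne's theorem \cite[3.3.1]{Del80},
\(|S(\chi)|\le\sum_{i=0}^dh^i_c(N_\chi)q^{i/2}\).  Using \(h^0_c(N_\chi)\ll1\)
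for \(i=0\) and Theorem~\ref{thm:stratified} for \(i\ge1\), we obtain
\[
 \sum_{\chi\in\widehat{T(k)}\setminus X}|S(\chi)|
 \ll q^{d-1}+\sum_{i=1}^dq^{d-i}q^{i/2}\ll q^{d-1/2}.
\]
The last two displays imply \eqref{eq:weyl}.
\end{proof}

\end{document}
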